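\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}
\newcommand{\Arg}{{\sf Arg}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Ha}{\mathbb H}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Orbits of semigroups and the length--area method]{Orbits of holomorphic semigroups and the length--area method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\phi_t)$ be a non-elliptic semigroup of holomorphic self-maps of the unit disc and let $\Omega$ be the image of its Koenigs function. Bracci, Contreras, D\'iaz-Madrigal, Gaussier and Zimmer showed that tangential and non-tangential convergence of the orbits can be read off from the distances between a vertical half-line and the two sides of $\partial\Omega$, and that the non-tangential orbits are exactly the quasi-geodesic ones. We give short proofs of these theorems. The first follows from one length--area inequality, applied to a Riemann map of $\Omega$ and to its inverse. The second follows from the Schwarz--Pick lemma, applied to the vector field of the semigroup.
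\end{abstract}

\maketitle

\section{Introduction and statements of the results}

A {\sl semigroup in the unit disc} $\D$ is a family $(\phi_t)_{t\geq0}$ of holomorphic self-maps of $\D$, depending continuously on $t$, such that $\phi_0={\sf id}$ and $\phi_{s+t}=\phi_s\circ\phi_t$. Berkson and Porta \cite{BP} proved that every semigroup is the flow of a holomorphic vector field. For the theory which grew out of their work, and for the basic facts recalled here, see the monograph \cite{Book}.

The semigroup is {\sl non-elliptic} if the maps $\phi_t$ have no common fixed point in $\D$. All its orbits $t\mapsto\phi_t(z)$ then tend to one point $\tau\in\partial\D$, the {\sl Denjoy--Wolff point}. There is also a univalent map $h:\D\to\C$, the {\sl Koenigs function}, with $h\circ\phi_t=h+it$. Its image $\Omega$ is {\sl starlike at infinity}, that is, $\Omega+it\subseteq\Omega$ for $t\geq0$.

The direction from which an orbit approaches $\tau$ is measured by the angle $\Arg(1-\overline\tau\phi_t(z))\in(-\pi/2,\pi/2)$, whose cluster set as $t\to+\infty$ is the {\sl slope} of the orbit. The orbit, or a sequence of its points tending to $\tau$, converges {\sl non-tangentially} if this angle stays away from $\pm\pi/2$. The shape of $\Omega$ is measured, for $p\in\Omega$ and $t\geq0$, by
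\[
\delta^\pm_{\Omega,p}(t):=\min\big\{t,\ \inf\{|\zeta-(p+it)|:\zeta\in\partial\Omega,\ \pm\Re(\zeta-p)\geq0\}\big\},
\]
where $\inf\emptyset=+\infty$. The purpose of this paper is to give a simple proof of the following theorem of Bracci, Contreras, D\'iaz-Madrigal, Gaussier and Zimmer.

\begin{theorem}[{\cite[Theorem 1.1]{BCDGZ}}]\label{Thm:seq}
Let $(\phi_t)$ be a non-elliptic semigroup in $\D$, with $\tau$, $h$ and $\Omega$ as above. Let $t_n\geq0$, $t_n\to+\infty$. For every $z\in\D$ and every $p\in\Omega$ the following hold.
\begin{enumerate}
\item The sequence $\{\phi_{t_n}(z)\}$ converges non-tangentially if and only if there are constants $0<c<C$ with
\[
c\,\delta^+_{\Omega,p}(t_n)\leq\delta^-_{\Omega,p}(t_n)\leq C\,\delta^+_{\Omega,p}(t_n)\quad\text{for all }n.
\]
\item The angle $\Arg(1-\overline\tau\phi_{t_n}(z))$ tends to $\pi/2$ (respectively, to $-\pi/2$) if and only if $\delta^+_{\Omega,p}(t_n)/\delta^-_{\Omega,p}(t_n)$ tends to $0$ (respectively, to $+\infty$).
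\end{enumerate}
\end{theorem}

Since $z$ and $p$ are chosen independently, each of these conditions holds for all base points as soon as it holds for one. The same is true in the next two theorems.

The proof in \cite{BCDGZ} rests on Gromov's theory of hyperbolic spaces. Its main step is to show that a curve running midway between the two sides of $\partial\Omega$ is a quasi-geodesic. This requires an inductive decomposition into scales, with matching estimates of hyperbolic length and distance at each scale. The shadowing lemma and results on the boundary behavior of Riemann maps then complete the argument.

Here we work at one fixed time $t$. Move the orbit to the upper half-plane, with $\tau$ at infinity, and let $w=x+iy$ be its position. Write $\delta^\pm=\delta^\pm_{\Omega,p}(t)$ and $\delta=\min\{\delta^+,\delta^-\}$. We prove in Proposition~\ref{Prop:key} that, for large $t$,
\[
\frac{\delta^\pm}{\delta}\leq16\exp\Big(12\pi^2\,\frac{|w|}{y}\Big),
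\qquad
\frac{\pm x}{y}\leq8\exp\Big(12\pi^2\,\frac{\delta^\mp}{\delta}\Big).
\]
Both estimates come from the same elementary lemma on concentric circles. For the first the circles are drawn in the half-plane, and for the second they are drawn in $\Omega$. Theorem~\ref{Thm:seq} follows by passing to subsequences. The only tools are the Schwarz--Pick lemma, Wolff's lemma, and Koebe's growth and one-quarter theorems.

We also prove the two other main results of \cite{BCDGZ}. Let $k$ denote the hyperbolic distance. A curve $\gamma$ defined on $[0,+\infty)$ is a {\sl quasi-geodesic} if there are $A\geq1$ and $B\geq0$ such that
\begin{equation}\label{Eq:qg}
\tfrac1A(t-s)-B\leq k(\gamma(s),\gamma(t))\leq A(t-s)+B,\qquad 0\leq s\leq t.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{BCDGZ}}]\label{Thm:nontg}
Let $(\phi_t)$ be a non-elliptic semigroup in $\D$, and let $z\in\D$ and $p\in\Omega$. These three conditions are equivalent:
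\begin{enumerate}
\item the orbit of $z$ converges non-tangentially;
\item some reparametrization of the orbit of $z$ is a quasi-geodesic;
\item there are $0<c<C$ with $c\,\delta^+_{\Omega,p}(t)\leq\delta^-_{\Omega,p}(t)\leq C\,\delta^+_{\Omega,p}(t)$ for all $t\geq0$.
\end{enumerate}
When they hold, there are $A,B$ such that the hyperbolic length of the orbit between any two times $s$ and $t$ is at most $A\,k(\phi_s(z),\phi_t(z))+B$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{BCDGZ}}]\label{Thm:tg}
Let $(\phi_t)$ be a non-elliptic semigroup in $\D$, and let $z\in\D$ and $p\in\Omega$. As $t\to+\infty$, the angle $\Arg(1-\overline\tau\phi_t(z))$ tends to $\pi/2$ (respectively, to $-\pi/2$) if and only if $\delta^+_{\Omega,p}(t)/\delta^-_{\Omega,p}(t)$ tends to $0$ (respectively, to $+\infty$).
\end{theorem}

In \cite{BCDGZ} the quasi-geodesic property of non-tangential orbits depends on the same decomposition into scales. We obtain it directly, without reference to the shape of $\Omega$.

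The earlier work closest in spirit to ours is that of Betsakos \cite{Bet} and Kelgiannis \cite{Kel}, who also study the slope through a conformal invariant. In \cite[Theorem~3]{Kel} the slope is expressed in terms of the harmonic measure of one side of $\partial\Omega$. Other geometric conditions on the slope were obtained in \cite{BCDG} by hyperbolic geometry and in \cite{CDG} by kernel convergence; see also \cite[Chapter~17]{Book}. The results of \cite{BCDGZ} have been carried over to discrete iteration in \cite{BR} and \cite{CZ}. The length--area method is classical, and Lemma~\ref{Lem:LA} is a form of the usual comparison of extremal lengths (see \cite[Chapter~4]{Ahl} and \cite[Section~2.2]{Pom}). What we believe to be new is its application to the two families of arcs in Section~\ref{Sec:LA}, and the direct estimate of the length of an orbit in Section~\ref{Sec:proofs}.

Section~\ref{Sec:ex} contains two examples, and Section~\ref{Sec:prel} sets up the half-plane model. The two estimates are proved in Section~\ref{Sec:LA} and the theorems in Section~\ref{Sec:proofs}.

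\section{Examples}\label{Sec:ex}

Throughout, $\Ha:=\{w\in\C:\Im w>0\}$. In the following examples $\Omega$ can be mapped onto $\Ha$ explicitly.

\begin{example}\label{Ex:half}
Let $\lambda>0$ and $\Omega=\{\zeta:\Re\zeta<1/\lambda\}$, which corresponds to a group of parabolic automorphisms. The map $F(\zeta)=i-i\lambda\zeta$ sends $\Omega$ onto $\Ha$, and $F(it)=\lambda t+i$. The slope is $\{\pi/2\}$. For $t\geq1/\lambda$ we have $\delta^+_{\Omega,0}(t)=1/\lambda$ and $\delta^-_{\Omega,0}(t)=t$, so
\[
\frac{\Re F(it)}{\Im F(it)}=\lambda t=\frac{\delta^-_{\Omega,0}(t)}{\delta^+_{\Omega,0}(t)}.
\]
\end{example}

\begin{example}
Let $\Omega=\{ire^{i\theta}:r>0,\ -\theta^+<\theta<\theta^-\}$, where $0<\theta^\pm\leq\pi/2$, and let $p=i$. A power map shows that the orbit through $h^{-1}(p)$ has slope $\frac\pi2\cdot\frac{\theta^--\theta^+}{\theta^-+\theta^+}$, while $\delta^+_{\Omega,p}(t)/\delta^-_{\Omega,p}(t)\to\sin\theta^+/\sin\theta^-$. Thus the limit of the ratio does not determine the slope, and in general one can only expect inequalities between the two.
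\end{example}

\section{Preliminaries on the half-plane model}\label{Sec:prel}

\subsection{Hyperbolic geometry}
The hyperbolic metric of $\Ha$ is $|dw|/(2\,\Im w)$, and
\begin{equation}\label{Eq:cosh}
2\cosh\big(2k(w,w')\big)=2+\frac{|w-w'|^2}{\Im w\;\Im w'}.
\end{equation}
It follows that, if $k(w,w')\leq L$, then
\begin{equation}\label{Eq:near}
e^{-2L}\leq\frac{\Im w'}{\Im w}\leq e^{2L}\qquad\text{and}\qquad|w-w'|\leq e^{2L}\,\Im w.
\end{equation}
The Schwarz--Pick lemma says that holomorphic self-maps of $\D$, or of $\Ha$, do not increase $k$.

\subsection{The orbit in the half-plane}
From now on we fix a non-elliptic semigroup and a point $p\in\Omega$. Replacing $h$ with $h-p$, we assume $p=0$. Choose $\alpha>0$ and $\beta\in\R$ so that the biholomorphism
\[
T:\D\to\Ha,\qquad T(z):=i\alpha\,\frac{\tau+z}{\tau-z}+\beta,
\]
sends $z_0:=h^{-1}(0)$ to $i$. Let
\[
F:=T\circ h^{-1}:\Omega\to\Ha,\qquad G:=F^{-1},
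\]
\[
w(t)=x(t)+iy(t):=F(it)=T(\phi_t(z_0)).
\]

Wolff's lemma (see \cite[Sections 1.8 and 8.3]{Book}) states that
\[
\frac{1-|\phi_t(z)|^2}{|\tau-\phi_t(z)|^2}\geq\frac{1-|z|^2}{|\tau-z|^2},\qquad z\in\D,\ t\geq0.
\]
In other words, $\Im F(\zeta+it)\geq\Im F(\zeta)$ for $\zeta\in\Omega$. Hence $y$ is non-decreasing, $y\geq1$, and differentiation at $t=0$ gives the Berkson--Porta condition
\[
\Re F'\geq0\quad\text{on }\Omega.
\]
If $\Re F'$ vanishes somewhere, then $F'$ is an imaginary constant, and we have Example~\ref{Ex:half} or its mirror image in the imaginary axis. We call this the {\sl exceptional case}. Otherwise $\Re F'>0$ and $\Re G'>0$, so the functions $s\mapsto\Im F(is)$ and $s\mapsto\Re G(s+i)$ are strictly increasing on the real intervals where they are defined. Since $F(0)=i$, outside the exceptional case we have:
\begin{itemize}
\item[(S1)] if $s\in\R$ and $is\in\Omega$, then $\Im F(is)-1$ and $s$ have the same sign;
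\item[(S2)] if $\zeta\in\Omega$ and $\Im F(\zeta)=1$, then $\Re F(\zeta)$ and $\Re\zeta$ have the same sign.
\end{itemize}

The quotient $x/y$ governs all the orbits. As in \cite{BCDGZ}, this is a consequence of the Schwarz--Pick lemma.

\begin{lemma}\label{Lem:angle}
Let $z\in\D$ and $t_n\to+\infty$. The sequence $\tan\Arg(1-\overline\tau\phi_{t_n}(z))$ is bounded, tends to $+\infty$, or tends to $-\infty$, if and only if $x(t_n)/y(t_n)$ does the same.
\end{lemma}

\begin{proof}
Let $w_n:=T(\phi_{t_n}(z))$. The identity $1-\overline\tau z=2i\alpha/(T(z)-\beta+i\alpha)$ gives
\[
\tan\Arg(1-\overline\tau\phi_{t_n}(z))=\frac{\Re w_n-\beta}{\Im w_n+\alpha}.
\]
Now $k(w_n,w(t_n))\leq k(z,z_0)$ and $y(t_n)\geq1$. So, by \eqref{Eq:near}, the numerator is $x(t_n)+O(y(t_n))$, and the denominator lies between two fixed positive multiples of $y(t_n)$.
\end{proof}

\subsection{The distances to the boundary}
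Write
\[
\delta^\pm(t):=\delta^\pm_{\Omega,0}(t),\qquad\delta(t):=\min\{\delta^+(t),\delta^-(t)\},\qquad d_0:=\dist(0,\partial\Omega).
\]
Then $\delta(t)=\min\{t,\dist(it,\partial\Omega)\}$. By starlikeness at infinity and the triangle inequality, $d_0\leq\dist(it,\partial\Omega)\leq d_0+t$. Therefore
\begin{gather}
\min\{t,d_0\}\leq\delta^\pm(t)\leq t\qquad\text{for }t\geq0,\label{Eq:small}\\
\dist(it,\partial\Omega)\leq2\delta(t)\qquad\text{for }t\geq d_0.\label{Eq:dist}
\end{gather}

\section{Length--area estimates in starlike at infinity domains}\label{Sec:LA}

\subsection{Images of concentric arcs}
A univalent map cannot stretch all the arcs of a thick family very far.

\begin{lemma}\label{Lem:LA}
Let $f:U\to V$ be a biholomorphism between proper subdomains of $\C$. Let $a\in U$, $b\in\C$ and $0<\rho\leq R:=|a-b|$, and assume that $\{|\xi-a|<\rho\}\subseteq U$. Let $M\in\R$. Suppose that for every $r\in(R,R+\rho/2)$ there is an arc $\Gamma_r\subset U$ of the circle $\{|\xi-b|=r\}$ which starts at $a_r:=b+\frac rR(a-b)$ and satisfies
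\[
\sup_{\Gamma_r}|f-f(a)|\geq M.
\]
Then
\[
M\leq8\dist(f(a),\partial V)\,\exp(12\pi^2R/\rho).
\]
\end{lemma}

\begin{proof}
We may assume that $f(a)=0$ and $M>m:=8\dist(0,\partial V)$. Let
\[
L:=\log(M/m),\qquad E:=\{\xi\in U:m<|f(\xi)|<M\}.
\]
Koebe's growth and one-quarter theorems (see \cite[Section~1.3]{Pom}), applied in $\{|\xi-a|<\rho\}$, give
\[
|f(\xi)|\leq2\rho|f'(a)|\leq m\qquad\text{for }|\xi-a|\leq\rho/2.
\]
In particular $|f(a_r)|\leq m$, so $\log|f|$ takes every value in $(\log m,\log M)$ on $\Gamma_r$. The length of $\Gamma_r$ is at most $2\pi r\leq3\pi R$. By the Cauchy--Schwarz inequality,
\[
L^2\leq\bigg(\int_{E\cap\Gamma_r}\Big|\frac{f'}{f}\Big|\,|d\xi|\bigg)^2\leq3\pi R\int_{E\cap\{|\xi-b|=r\}}\Big|\frac{f'}{f}\Big|^2|d\xi|.
\]
Integrate over $r\in(R,R+\rho/2)$ and make the injective change of variable $\eta=f(\xi)$. With $d\mathcal A$ denoting area,
\[
\frac\rho2\,L^2\leq3\pi R\int_E\Big|\frac{f'}{f}\Big|^2d\mathcal A\leq3\pi R\int_{\{m<|\eta|<M\}}\frac{d\mathcal A}{|\eta|^2}=6\pi^2RL.
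\]
Hence $L\leq12\pi^2R/\rho$.
\end{proof}

\subsection{The two estimates}
We now apply the lemma to $G$ and to $F$, with the arcs shown in Figure~\ref{Fig}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.8]
\draw (-3.6,0)--(3.2,0);
\draw[dashed] (-3.6,.6)--(3.2,.6);
\fill (0,0) circle (2pt) node[below]{$0$};
\fill (0,.6) circle (2pt) node[above]{$i$};
\fill (45:2.6) circle (2pt) node[below]{$w$};
\draw[thick] (45:3) arc (45:180:3);
\node at (135:3.5) {$\Gamma_r$};
\begin{scope}[shift={(8,1.4)}]
\draw[dashed] (0,-2.2)--(0,2.2);
\fill (0,1.4) circle (2pt) node[right]{$it$};
\fill (0,0) circle (2pt) node[right]{$b$};
\fill (-.99,.41) circle (2pt) node[above]{$q$};
\draw[very thick] (-.99,.41)--(-.99,-2.2);
\draw[thick] (90:1.7) arc (90:234.4:1.7);
\draw[dotted] (234.4:1.7) arc (234.4:270:1.7);
\node at (150:2.25) {$\Gamma_r$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The arcs in $\Ha$ (Step 1) and in $\Omega$ (Step 2).}\label{Fig}
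\end{figure}

\begin{proposition}\label{Prop:key}
For every $t\geq d_0$,
\begin{align}
\frac{\delta^\pm(t)}{\delta(t)}&\leq16\exp\Big(12\pi^2\,\frac{|w(t)|}{y(t)}\Big),\label{Eq:first}\\
\frac{\pm x(t)}{y(t)}&\leq8\exp\Big(12\pi^2\,\frac{\delta^\mp(t)}{\delta(t)}\Big).\label{Eq:second}
\end{align}
\end{proposition}

\begin{proof}
We fix $t$ and omit it from the notation. Reflect $\Omega$ in the imaginary axis and replace $F(\zeta)$ with $-\overline{F(-\overline\zeta)}$. This preserves starlikeness at infinity and the conditions $F(0)=i$ and $\Re F'\geq0$, exchanges $\delta^+$ and $\delta^-$, and changes $x$ into $-x$. So it suffices to prove the two inequalities involving $\delta^-$. In the exceptional case they are evident from the formulas of Example~\ref{Ex:half}. We may therefore use (S1) and (S2).

\smallskip
{\sl Step 1: arcs in $\Ha$.} For $r>|w|$ let $\Gamma_r:=\{re^{i\theta}:\Arg\,w\leq\theta<\pi\}$. We claim that
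\[
\mu:=\sup_{\Gamma_r}|G-it|\geq\delta^-.
\]
Suppose that $\mu<\delta^-$. Then $\mu<t$, so $G(\Gamma_r)$ lies above the real axis. The arc $\Gamma_r$ starts at height greater than $1$. Let $\Gamma_r'$ be its final part, from the point $-\sqrt{r^2-1}+i$ on, which lies at height at most $1$. By (S2), the curve $G(\Gamma'_r)$ starts in $\{\Re\zeta<0\}$. By (S1), it does not meet the positive imaginary axis. Hence it stays in the compact half-disc
\[
\Delta:=\{\zeta:|\zeta-it|\leq\mu,\ \Re\zeta\leq0\}.
\]
The set $\Delta$ is connected, contains $it$, and misses $\partial\Omega$ because $\mu<\delta^-$. Thus $\Delta\subset\Omega$, and $\Gamma_r'$ lies in the compact subset $F(\Delta)$ of $\Ha$. This is impossible, since $\Gamma_r'$ tends to $-r$, and the claim is proved.

Apply Lemma~\ref{Lem:LA} with $f=G$, $a=w$, $b=0$, $\rho=y$ and $M=\delta^-$. Together with \eqref{Eq:dist}, it gives \eqref{Eq:first}.

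\smallskip
{\sl Step 2: arcs in $\Omega$.} Let $b:=i(t-\delta^-)$. For $r>\delta^-$ consider the left semicircle
\[
S_r:=\{b+re^{i\theta}:\pi/2\leq\theta\leq3\pi/2\},
\]
and let $\Gamma_r$ be the component of $S_r\cap\Omega$ which contains the top point $b+ir$. We claim that
\[
\sup_{\Gamma_r}|F-w|\geq x.
\]
We may assume that $F$ is bounded on $\Gamma_r$. Let us first check that $\Im F<1$ somewhere on $\Gamma_r$.

If $S_r\not\subset\Omega$, then $\Gamma_r$ ends at a point of $\partial\Omega$. As we approach this point, $F$ stays bounded and leaves every compact subset of $\Ha$, so $\Im F\to0$.

If $S_r\subset\Omega$, then $\delta^-=t$. Indeed, otherwise there is $q\in\partial\Omega$ with $\Re q\leq0$ and $|q-it|=\delta^-$. The half-line $\{q-is:s\geq0\}$ lies outside $\Omega$, and it meets $S_r$ because $-r<\Re q\leq0$ and $\Im q\geq\Im b$, a contradiction. Thus $b=0$, the arc $\Gamma_r$ ends at $-ir$, and $\Im F(-ir)<1$ by (S1).

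At the top point $\Im F>1$, again by (S1). So there is $\zeta\in\Gamma_r$ with $\Im F(\zeta)=1$. Since $\Re\zeta\leq0$, property (S2) yields $\Re F(\zeta)\leq0$. Hence $|F(\zeta)-w|\geq x$, and the claim is proved.

Apply Lemma~\ref{Lem:LA} with $f=F$, $a=it$, this point $b$, $\rho=\delta$ and $M=x$. Since $R=\delta^-$ and $\dist(w,\partial\Ha)=y$, it gives \eqref{Eq:second}.
\end{proof}

\section{Proofs of Theorems \ref{Thm:seq}, \ref{Thm:nontg} and \ref{Thm:tg}}\label{Sec:proofs}

\subsection{Proof of Theorem \ref{Thm:seq}}
By \eqref{Eq:small}, discarding finitely many terms affects none of the conditions, so we assume $t_n\geq d_0$. Let
\[
u_n:=\frac{x(t_n)}{y(t_n)},\qquad v_n:=\log\frac{\delta^-(t_n)}{\delta^+(t_n)}.
\]
Consider three properties of a real sequence: being bounded, tending to $+\infty$, and tending to $-\infty$. By Lemma~\ref{Lem:angle}, the theorem says that each of them holds for $\{u_n\}$ if and only if it holds for $\{v_n\}$.

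If $\{u_n\}$ is bounded, then so is $|w(t_n)|/y(t_n)=\sqrt{1+u_n^2}$, and $\{v_n\}$ is bounded by \eqref{Eq:first}. If $u_n\to\pm\infty$, then by \eqref{Eq:second}
\[
\max\{1,e^{\pm v_n}\}=\frac{\delta^\mp(t_n)}{\delta(t_n)}\to+\infty,
\]
so $v_n\to\pm\infty$.

Conversely, suppose that $\{u_n\}$ lacks one of the three properties. Then a subsequence has one of the other two. By what we have just proved, so does the corresponding subsequence of $\{v_n\}$. Hence $\{v_n\}$ lacks the same property.\qed

\subsection{Proof of Theorem \ref{Thm:nontg}}
By \eqref{Eq:small}, $\log(\delta^-(t)/\delta^+(t))$ is bounded on bounded subsets of $(0,+\infty)$. So the equivalence of (1) and (3) follows from Theorem~\ref{Thm:seq}(1), applied to all sequences $t_n\to+\infty$.

Conditions (1) and (2) do not involve $p$, so to compare them we take $p=h(z)$. The isometry $T$ then carries the orbit of $z$ to the curve $w$. By Lemma~\ref{Lem:angle} and continuity, (1) means that for some $K>0$
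\begin{equation}\label{Eq:cone}
|x(t)|\leq Ky(t)\qquad\text{for all }t\geq0.
\end{equation}

\smallskip
{\sl (1) implies (2).} Inequality \eqref{Eq:cone} rules out the exceptional case. Therefore $P:=i/G'$ is a holomorphic self-map of $\Ha$, and $w'(t)=P(w(t))$. Let $\Lambda:=e^{4K+2}$.

Consider a compact interval $I$ on which $Y\leq y\leq2Y$ for some $Y>0$. Then $w(I)$ lies in the rectangle $[-2KY,2KY]\times[Y,2Y]$, whose hyperbolic diameter is at most $2K+1$. If $x'$ has no zero in $I$, then $x$ is monotone and $\int_I|x'|\leq4KY\leq\Lambda Y$. If $x'(t_*)=0$ for some $t_*\in I$, the Schwarz--Pick lemma for $P$ gives $k(w'(t),w'(t_*))\leq2K+1$ for $t\in I$. Then, by \eqref{Eq:near},
\[
|x'(t)|\leq|w'(t)-w'(t_*)|\leq\Lambda\,y'(t),
\]
and again $\int_I|x'|\leq\Lambda Y$. In both cases the hyperbolic length of $w|_I$ is at most $(\Lambda Y+Y)/(2Y)\leq\Lambda$.

Since $y$ is increasing, any interval $[s,t]$ is a union of at most $1+\log_2(y(t)/y(s))$ such intervals. By \eqref{Eq:near}, $\log_2(y(t)/y(s))\leq3k(w(s),w(t))$. Hence the hyperbolic length of $w|_{[s,t]}$ is at most
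\[
3\Lambda\,k(w(s),w(t))+\Lambda.
\]
This is the last assertion of the theorem. The curve $w$ has infinite hyperbolic length because $w(t)\to\infty$, and its parametrization by arc length therefore satisfies \eqref{Eq:qg}.

\smallskip
{\sl (2) implies (1).} This is a standard consequence of the shadowing lemma, but the monotonicity of $y$ gives a direct proof. Let $\gamma$ be a reparametrization of $w$ which satisfies \eqref{Eq:qg}, and let $C:=e^{2(A+B)}$. Fix $t>0$, let $N:=\lceil t\rceil$, and set
\[
w_j:=\gamma(\max\{t-j,0\}),\qquad y_j:=\Im w_j,\qquad0\leq j\leq N.
\]
Then $w_N=i$ and $y_j\leq y_0$. By \eqref{Eq:qg} and \eqref{Eq:near} we have $|w_{j+1}-w_j|\leq Cy_j$, whence $|w_j-w_0|\leq Cjy_0$. For $j<N$, \eqref{Eq:qg} and \eqref{Eq:cosh} now give
\[
e^{2j/A-2B}\leq2\cosh\big(2k(w_j,w_0)\big)\leq(2+C^2j^2)\,\frac{y_0}{y_j}.
\]
Consequently
\[
|\Re\gamma(t)|\leq|w_0-w_N|\leq C\sum_{j<N}y_j\leq\Big(Ce^{2B}\sum_{j=0}^\infty(2+C^2j^2)e^{-2j/A}\Big)\,\Im\gamma(t).
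\]
The series converges and does not depend on $t$, so \eqref{Eq:cone} holds.\qed

\subsection{Proof of Theorem \ref{Thm:tg}}
Apply Theorem~\ref{Thm:seq}(2) to every sequence $t_n\to+\infty$.\qed

\end{document}
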